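# The Mott transition at odd commensurability and its SU(N) generalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-dimensional spin-1/2 fermions at band filling $p/m$, with $m$ odd, are usually taken to become insulating at the universal value $K_\rho^*=3/m^2$ of the Luttinger parameter. I show that this value is never reached, unless the charge and spin velocities coincide and an SU(3) symmetry emerges. In the generic case the transition is driven by the opening of a spin gap. The value of $K_\rho^*$ is then non-universal, and the charge gap is a continuously varying power of the spin gap. The analysis extends to SU($N$) fermions at all commensurate fillings, apart from three exceptional families. An arithmetic rule sorts the fillings into three classes: Kosterlitz–Thouless, spin-gap driven, and a third in which $K_\rho^*$ is universal but the gap opens as $\exp[-\mathrm{const}\,\ln(1/\delta)/\delta]$ at distance $\delta$ from the transition.

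## 1 Introduction

At commensurate filling, umklapp scattering can turn a Luttinger liquid into an insulator. Schulz [1] classified these transitions for spin-1/2 fermions at filling $1/m$. For even $m$ the umklapp operator contains only the charge field, and the transition at fixed density is of Kosterlitz–Thouless (KT) type, with $K_\rho^*=4/m^2$. For odd $m$ it also contains the spin field. From its scaling dimension Schulz obtained $K_\rho^*=3/m^2$.

Later reviews either treat the odd case in the same way or leave it aside [2–4]. For SU($N$) fermions, the KT transition at one particle per site is well studied [5,6]. At other fillings the umklapp operators are known to couple charge and spin, and some of the resulting gapped phases have been identified [7]. I know of no determination of the critical behavior in these coupled cases that includes both spin backscattering and the two different velocities.

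Both matter. At $K_\rho=3/m^2$, repulsive backscattering $y\simeq1/l$ reduces the umklapp amplitude only as $l^{-3/4}$, where $l$ is the logarithm of the length scale. Its square enters $dy/dl$ with a negative sign and eventually exceeds $y^2$. Backscattering is thus pushed towards attraction. I will show that the only way to avoid this at $K_\rho=3/m^2$ is a single marginal trajectory, which exists only for equal velocities.

The closest precedent is the work of Giamarchi and Schulz on disorder [8]. There, randomness generates attractive backscattering and makes the critical $K_\rho$ non-universal. The study of marginal flows through their fixed rays is taken from Itoi, Kato and Mukaida [9,10]. The hidden SU(3) symmetry of a Luttinger liquid with $K_\rho=1/3$ has been used by Affleck, Oshikawa and Saleur [11].

In sec. 2, I find the dominant umklapp process for general $N$ and filling. The scaling equations for unequal velocities are derived in sec. 3 and analyzed in sec. 4. Section 5 returns to spin 1/2 and to lattice models.

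## 2 Luttinger liquids at commensurate filling

### 2.1 The model

Consider $N$-component fermions with short-range interactions, invariant under U($N$), lattice translations, reflection and time reversal. The density per component is fixed at $p/m$, with $p$ and $m$ coprime, so that $k_F=\pi p/m$.

In bosonized form $\psi^\dagger_{-,s}\psi_{+,s}\propto e^{2ik_Fx}e^{i\Theta_s}$. I split the fields into the charge field $\Theta_\rho=\sum_s\Theta_s/\sqrt N$ and the $N-1$ orthogonal spin fields $\Theta_\sigma$. Write $K=K_\rho$ and $z_\nu=u_\nu\tau+ix$ for $\nu=\rho,\sigma$. The Luttinger liquid action $S_0$ gives

$$
\langle e^{ia\Theta_\rho}e^{-ia\Theta_\rho}\rangle=|z_\rho|^{-2Ka^2},\qquad
\langle e^{i\mu\cdot\Theta_\sigma}e^{-i\mu\cdot\Theta_\sigma}\rangle=|z_\sigma|^{-2\mu^2}. \tag{2.1}
$$

Backscattering is the marginal operator

$$
W=j_\sigma\cdot\bar j_\sigma+\sum_\alpha e^{i\alpha\cdot\Theta_\sigma},\qquad j_\sigma=i\partial\Theta_\sigma,\quad \bar j_\sigma=i\bar\partial\Theta_\sigma , \tag{2.2}
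$$

where $\alpha=e_s-e_{s'}$ runs over the roots of SU($N$).

An operator $e^{in\cdot\Theta}$, with $n\in\mathbb Z^N$, transfers $M=\sum_sn_s$ particles between the Fermi points. It is allowed if $M=jm$ with $j$ an integer. At given $M$, its dimension is smallest when the $n_s$ differ by at most one. Let $k\le N/2$ be the distance from $M$ to the nearest multiple of $N$, and let $\mu$ run over the spin parts of these vectors $n$. The leading singlet operator is

$$
O=e^{iM\Theta_\rho/\sqrt N}\,\Phi,\qquad \Phi=\binom Nk^{-1/2}\sum_\mu e^{i\mu\cdot\Theta_\sigma}. \tag{2.3}
$$

Its dimension is $d_\rho+d$, with

$$
d_\rho=M^2K/N,\qquad d=\mu^2=k(N-k)/N . \tag{2.4}
$$

For $N=2$ and odd $m$, the first harmonic is the operator of ref. [1].

I use the same framework as the usual treatment of the KT transition, namely the following assumptions.

- Near a Luttinger liquid with finite velocities, and after irrelevant operators are eliminated, the renormalization group flow is smooth. Its expansion is given by conformal perturbation theory [12].
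- The dominant umklapp amplitude is not fine-tuned to zero.
- A cosine interaction that grows to order one at scale $l$ pins its fields and opens a gap $\Delta\sim e^{-l}$. A pinned operator of dimension $d$ then has an average of order $\Delta^d$.

The results are derived within this framework. They are not constructive theorems about a lattice Hamiltonian.

### 2.2 The dominant umklapp process

By (2.4), the $j$th harmonic is relevant when $m^2K<\kappa_j$, where

$$
\kappa_j=\frac{2N-k(N-k)}{j^2}. \tag{2.5}
$$

Dimension counting therefore predicts a transition at $K_c=\max_j\kappa_j/m^2$. I call the value of $k$ for the maximizing harmonic the *class* of the filling. Let $q=\gcd(m,N)$, and let $j_k$ be the smallest $j>0$ that gives a particular $k$.

*Exclude the exceptional fillings $m\equiv\pm3 \pmod N$ with $N=6,7,8$. Then the maximizing harmonic is unique, and its class is as follows.*

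- *For $q=1$: class 2 if $N\ge4$ and $(N+1)j_2^2<4j_1^2$, and class 1 otherwise.*
- *For $q=2$: class 2 if $N\ge4$ and $2j_2^2<N$, and class 0 otherwise.*
- *For $q\ge3$: class 0.*

To see this, note that the numerator of (2.5) equals $2N$, $N+1$, $4$ and $9-N$ for $k=0,1,2,3$. It is non-positive for $k\ge4$. Thus $k=3$ can matter only for $N=6,7,8$. At non-exceptional fillings it occurs there only if $m\equiv\pm1$ or $\pm2$, and then $\kappa_1\ge4>9-N$.

Only $k\le2$ remains. Since $k$ is a multiple of $q$, the case $q\ge3$ is settled. The harmonic with $k=0$ has $j_0=N/q$ and $\kappa=2q^2/N$.

For $q=2$ one compares $8/N$ with $4/j_2^2$. Equality requires $N/2=j_2^2$. But $j_2$ is coprime to $N/2$, so this would force $N=2$, where $k=2$ does not occur.

For $q=1$ one has $j_1\le N/2$, so $(N+1)/j_1^2>2/N$ and $k=0$ never wins. It remains to compare $(N+1)/j_1^2$ with $4/j_2^2$, where $j_2=\min(2j_1,N-2j_1)$. Equality requires $N+1=a^2$ and $j_1=a(a-1)/2$ with an integer $a\ge3$. As $j_1$ is coprime to $N=(a-1)(a+1)$, only $a=3$ is possible. This is the exceptional case $N=8$, $m\equiv\pm3$.

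Class 0 is the ordinary sine-Gordon problem, with a KT transition. For $N=2$, even $m$ is class 0 and odd $m$ is class 1. From now on $k=1$ or $2$, and $O$ is the dominant harmonic. All other harmonics are strictly irrelevant near $K_c$.

## 3 Scaling equations

### 3.1 Derivation for unequal velocities

The action is

$$
S=S_0-\int dx\,d\tau\,\big[\lambda u_\sigma W+g\,(O+O^\dagger)\big], \tag{3.1}
$$

where a shift of $\Theta_\rho$ makes $g$ real. With $j_\rho=i\partial\Theta_\rho/\sqrt K$, the operator products needed are

$$
W\times W\sim\frac{2N}{|z_\sigma|^2}W,\qquad W\times\Phi\sim\frac{(N+1)d}{|z_\sigma|^2}\Phi , \tag{3.2}
$$

$$
O\times O^\dagger\sim\frac{1+d_\rho|z_\rho|^2\,j_\rho\bar j_\rho+\frac d{N-1}|z_\sigma|^2\,W+\dots}{|z_\rho|^{2d_\rho}\,|z_\sigma|^{2d}} . \tag{3.3}
$$

By SU($N$) symmetry, the coefficients of $W$ can be read off from the term $j_\sigma\cdot\bar j_\sigma$. One uses $\sum_\alpha\alpha^a\alpha^b=2N\delta^{ab}$ and the average $\overline{\mu^a\mu^b}=d\,\delta^{ab}/(N-1)$. The second relation in (3.2) then follows from (3.3), because $\langle WW\rangle=(N^2-1)/|z_\sigma|^4$. The remaining marginal terms in (3.3) are total derivatives or components of the two stress tensors. The latter only change the velocities.

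The second-order coefficients are evaluated at the marginal point $d_\rho=2-d$. The integrands are then homogeneous of degree $-2$ in $(x,\tau)$. For such a function $f$, integration over a shell of logarithmic width $dl$ gives $2\,dl\int f(1,\tau)\,d\tau$, whatever the shape of the cutoff. With $r=u_\sigma/u_\rho$, the integrals that occur are

$$
I(a)=\int_{-\infty}^\infty d\tau\,\frac{(1+u_\rho^2\tau^2)^{a-1}}{(1+u_\sigma^2\tau^2)^{a}}=\frac{\pi r^{-a}}{u_\rho}F(a),
$$

$$
F(a)=\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{d\theta}{(r^{-1}\cos^2\theta+r\sin^2\theta)^{a}} , \tag{3.4}
$$

where I substituted $u_\rho\tau=\tan\theta$. Denoting $d/dl$ by a dot, one finds

$$
\dot\lambda=2\pi N\lambda^2+\frac{2d}{N-1}\frac{I(d-1)}{u_\sigma}g^2,\qquad
\dot g=\big[2-d_\rho-d+2\pi(N+1)d\,\lambda\big]g . \tag{3.5}
$$

The shell also adds a term $-\eta u_\rho j_\rho\bar j_\rho$ to the action density, with $\eta=2d_\rho g^2I(d)\,dl/u_\rho$. This multiplies $K$ by $1-2\pi\eta$. Now define

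$$
y=-2\pi N\lambda,\qquad \epsilon=2-d-d_\rho=\frac{M^2}{N}(K_c-K),\qquad w=\frac{4\pi Nd}{N-1}\frac{I(d-1)}{u_\sigma}g^2 .
$$

Repulsive backscattering corresponds to $y>0$. The scaling equations become

$$
\begin{aligned}
\dot y&=-y^2\,[1+O(y)]-w\,[1+O(|y|+|\epsilon|+w)],\\
\dot\epsilon&=c\,w\,[1+O(|y|+|\epsilon|+w)],\\
\dot w&=2w\,[\epsilon-\gamma y+O(y^2+|\epsilon y|+w)],\\
\dot r&=O(w),
\end{aligned} \tag{3.6}
$$

with

$$
\gamma=\frac{(N+1)d}{N},\qquad c=c_0\,\frac{F(d)}{F(d-1)},\qquad c_0=\frac{(N-1)(2-d)^2}{Nd}. \tag{3.7}
$$

The form of the remainders follows from two facts. A shift of $\Theta_\rho$ changes the phase of $g$, so only $w$ can appear. At $w=0$ charge and spin decouple, so $\epsilon$ and $r$ do not flow. Except in one place, which I indicate, all the arguments below allow for these remainders.

### 3.2 Elementary properties

For the two classes,

$$
k=1:\quad \gamma=1-\frac1{N^2}<1,\qquad c_0=\Big(1+\frac1N\Big)^2;
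$$

$$
k=2:\quad\gamma=\frac{2(N-2)(N+1)}{N^2}\ge\frac54 . \tag{3.8}
$$

From (3.4), $F(0)=F(1)=1$, and $F$ is strictly convex if $r\ne1$. In class 1 one has $0<d<1$, and hence $F(d)<1<F(d-1)$. Therefore

$$
c<c_0\quad\text{in class 1 whenever } u_\rho\ne u_\sigma . \tag{3.9}
$$

The coefficients can be checked at $r=1$. The operators $W$, $j_\rho\bar j_\rho$, $O$ and $O^\dagger$ then combine into the isotropic current interaction of SU($N+1$) for $k=1$, and of SO($2N$) for $k=2$. These must give fixed rays of the second-order flow. Such a ray has $y=a/l$, $w=a(1-a)/l^2$ and $\epsilon=-c\,a(1-a)/l$, with

$$
c\,a(1-a)=1-\gamma a. \tag{3.10}
$$

Indeed, (3.10) is solved by the expected ratios of dual Coxeter numbers, $a=N/(N+1)$ and $a=N/(2N-2)$. In class 1 the root is *double*, and any decrease of $c$ removes it from the interval $0<a<1$.

I call a trajectory with $w>0$ *metallic* if it converges to a fixed point $y=w=0$. Stars denote limiting values. At small couplings, *a trajectory is metallic exactly when $y\ge0$ and $\epsilon\le0$ for all $l$.*

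Indeed, once $y\le0$ it decreases strictly and cannot tend to zero. Once $\epsilon\ge0$ it increases strictly, and $y\to0$ would make $w$ grow. Conversely, under the two inequalities one has $\int(y^2+w)\,dl\le2y(0)$ and $\dot w\le Cw^2$. All couplings then remain small, $r$ changes only by $O(y(0))$, and the trajectory converges.

The inequalities are closed conditions, so the metallic region contains its boundary.

## 4 Metal–insulator transitions

### 4.1 Class 1: the threshold is not reached

*In class 1, every metallic trajectory with $u_\rho^*\ne u_\sigma^*$ has $K^*>K_c$. If $K^*=K_c$, then $u_\rho^*=u_\sigma^*$ and the trajectory approaches the SU($N+1$) ray:*

$$
(ly,\;l\epsilon,\;l^2w)\to\Big(\frac N{N+1},\,-\frac1N,\,\frac N{(N+1)^2}\Big). \tag{4.1}
$$

The argument involves only the end of the trajectory. It therefore holds for bare couplings of any strength.

We know that $\epsilon^*\le0$. Suppose that $\epsilon^*=0$, and put $c=c(r^*)$. Introduce

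$$
\xi=-\epsilon/y,\qquad v=w/y^2,\qquad ds=y\,dl ,
$$

and denote $d/ds$ by a prime. Integrating the first two equations (3.6) from $l$ to infinity gives $0<\xi\le c+o(1)$. Hence

$$
\begin{aligned}
(\ln y)'&=-(1+v)+o(1+v),\\
\xi'&=\xi-v(c-\xi)+o(1+v),\\
(\ln v)'&=2(1-\gamma-\xi+v)+o(1+v).
\end{aligned} \tag{4.2}
$$

**$v$ is bounded above.** If $v>4(c+1)$ at a late time, then $(\ln v)'\ge v$ from then on. Since $y\to0$ requires $\int(1+v)\,ds=\infty$, it follows that $v\to\infty$. Then $d\ln w/d\ln y\to0$, so eventually $w\ge\sqrt y$ and $\dot y\le-\sqrt y/2$. This makes $y$ vanish at finite $l$, a contradiction. Thus $v\le v_{\max}$, and $s\to\infty$.

**Limit solutions.** Take any sequence $s_n\to\infty$. By the Arzelà–Ascoli theorem, a subsequence of the shifted curves $(\xi,v)(s_n+s)$ converges. The limit solves (4.2) without remainders for all real $s$, and it obeys $0\le\xi\le c$ and $0\le v\le v_{\max}$.

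Put $\zeta=c-\xi$, so that $\xi'=c-(1+v)\zeta$. On a limit solution $\zeta\ge c/(2+2v_{\max})$. Otherwise $\xi'\ge c/2$ would carry $\xi$ beyond $c$.

**$v$ is bounded away from zero.** If not, choose $s_n$ with $v(s_n)\to0$ and $v'(s_n)\le0$. The limit solution has $v\equiv0$. Then $\xi'=\xi$, and boundedness gives $\xi\equiv0$. Thus $(\ln v)'\to2(1-\gamma)>0$ along the subsequence, a contradiction.

**A monotonic quantity.** On every limit solution, $Q=\sqrt v/\zeta$ is now bounded above and away from zero. From (4.2),

$$
(\ln Q)'=h(\zeta),\qquad h(\zeta)=\zeta+\frac c\zeta-c-\gamma . \tag{4.3}
$$

For $c\le1$, the function $h$ decreases on $(0,c]$, so $h\ge h(c)=N^{-2}$. For $c>1$,

$$
h\ge2\sqrt c-c-\gamma=N^{-2}-(\sqrt c-1)^2 . \tag{4.4}
$$

If $r^*\ne1$, then (3.8) and (3.9) show that $h$ has a positive lower bound. This contradicts the boundedness of $Q$, and proves the first statement.

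If $r^*=1$, then $h\ge0$, with equality only at $\zeta=\sqrt{c_0}$. The function $h$ is integrable and uniformly continuous in $s$, so $\zeta\to\sqrt{c_0}$ as $s\to\pm\infty$. Uniform continuity of $\zeta'$ then gives $\zeta'\to0$, so that $v\to1/N$. The monotonic function $Q$ has the same limit at both ends and is therefore constant. Every limit solution is thus the point $\xi=(N+1)/N^2$, $v=1/N$. Together with $d(1/y)/dl\to1+v$, this gives (4.1).

### 4.2 Class 1: the transition that occurs instead

Take small couplings and $r$ away from 1. Let $\delta$ be the distance from the boundary of the metal along a transverse path, with $\delta>0$ outside the metal.

*The boundary is a smooth surface on which $K^*>K_c$ and backscattering vanishes exponentially in $l$. Crossing it opens both gaps, with*

$$
\ln\Delta_\sigma\simeq-\frac1{A\delta},\qquad
\frac{\ln\Delta_\rho}{\ln\Delta_\sigma}\to\frac d{d+\epsilon^*}>1 , \tag{4.5}
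$$

*where $A>0$ is non-universal.*

A boundary point is metallic by sec. 3.2, so it has $\epsilon^*<0$ by sec. 4.1. Near its fixed point, $w$ contracts at the rate $2|\epsilon^*|$, and $w=0$ is the center manifold.

I now use the invariant foliation theorem [13]. It provides a differentiable projection onto the center manifold, along the strongly contracting curves, which commutes with the flow. The projected variables $(\tilde y,\tilde\epsilon,\tilde r)$ obey the equations for $w=0$:

$$
\dot{\tilde y}=-\tilde y^2+O(\tilde y^3),\qquad \dot{\tilde\epsilon}=\dot{\tilde r}=0 .
$$

Locally the metal is therefore the region $\tilde y\ge0$. Its boundary is $\tilde y=0$, on which $y$ decays like $w$. The flow over a finite interval of $l$ is a diffeomorphism, so $\tilde y\simeq-A\delta$.

For $\delta>0$, backscattering reaches order one at $l_\sigma\simeq1/(A\delta)$. At that scale the umklapp amplitude is $\exp[\epsilon^*l_\sigma+O(\ln\delta)]$.

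The attractive term (2.2) pins $\alpha\cdot\Theta_\sigma$ at multiples of $2\pi$. All terms of $\Phi$ then have the same phase, and $\langle\Phi\rangle\ne0$. Below the spin gap, $O+O^\dagger$ is a cosine of the charge field alone. Its amplitude grows with exponent $2-d_\rho=d+\epsilon^*>0$, and reaches order one at

$$
l_\rho\simeq l_\sigma+\frac{|\epsilon^*|\,l_\sigma}{d+\epsilon^*}=\frac{d\,l_\sigma}{d+\epsilon^*}.
$$

Near $K_c$ the other harmonics, being strictly irrelevant above the spin gap, give smaller energy scales. This establishes (4.5). In particular, no spin-gapped metal lies between the Luttinger liquid and the insulator.

**The size of the shift.** For this estimate only, I truncate (3.6) at second order and keep $r$ fixed. By homogeneity, the critical surface is then a single orbit in the $(\xi,v)$ plane.

Follow this orbit backwards in $s$. By (4.2), it enters the strip $0<\xi<c$ and stays there, with $v$ bounded. By (4.3), $Q$ tends to zero exponentially, and so do $v$ and $\xi$. Moreover, $[\ln(y\,v^{N^2/2})]'=O(\xi+v)$, so $y\,v^{N^2/2}$ has a finite nonzero limit. Homogeneity then gives, for bare values $w_0\ll y_0^2$,

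$$
|\epsilon^*|\simeq C_N(r)\,y_0\,(w_0/y_0^2)^{N^2/2},\qquad C_N(r)>0. \tag{4.6}
$$

Thus $K^*$ varies continuously along the phase boundary.

### 4.3 Class 2

Here $\gamma>1$, and backscattering suppresses the umklapp term fast enough for $K_c$ to be reached. The transition is nevertheless not of KT type.

*For $0<y\ll1$ and $w\ll y^2$, the boundary of the metal is a smooth surface on which $K^*=K_c$. With the same constant $A>0$ on both sides,*

$$
\epsilon^*\simeq-A|\delta|\quad(\delta<0),\qquad
\ln\Delta_\rho\simeq\ln\Delta_\sigma\simeq-\frac{N^2-2N-4}{N^2}\,\frac{\ln(1/\delta)}{A\delta}\quad(\delta>0). \tag{4.7}
$$

**The critical surface.** In the variables $(y,\xi,v,r)$ and the time $s$, the flow (3.6) extends smoothly to $y=0$. The line $y=\xi=v=0$ consists of fixed points, with transverse eigenvalues $-1$, $+1$ and $-2(\gamma-1)$.

By the stable manifold theorem [13], the trajectories attracted to this line form a graph $\xi=\Xi(y,v,r)$. The graph contains the invariant set $\xi=v=0$, so $\Xi=O(v)$. On it, $\epsilon^*=0$.

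**Departure from the surface.** Let $Z=\epsilon+y\,\Xi(y,w/y^2,r)$. The derivatives of $y\Xi$ with respect to $y$, $w$ and $r$ are $O(v)$, $O(1/y)$ and $O(yv)$. The $\epsilon$-derivatives of all the right-hand sides of (3.6) are $O(w)$. Since $\dot Z$ vanishes at $Z=0$, it follows that $(\ln|Z|)'=O(v)$.

Fix a small $\xi_1$. While $|\xi|\le\xi_1$, both $v$ and $y$ decay exponentially in $s$, uniformly in $\delta$. By dominated convergence, when $|\xi|$ reaches $\xi_1$,

$$
\epsilon=\epsilon_1\simeq A\delta,\qquad y=|\epsilon_1|/\xi_1 . \tag{4.8}
$$

The elapsed $l$ is $O(1/|\delta|)$. Further, $[\ln(v\,y^{2-2\gamma})]'=O(|\xi|+v+y)$. The integral of this is bounded, since $|\xi|\le|Z|/y+O(v)$. At the exit point, $w$ is therefore of order $|\delta|^{2\gamma}$. I measure $l$ from this point.

**The metallic side.** For $\delta<0$, $v$ continues to decrease, so $y$ stays positive. Also, $w$ decays at least as $e^{-|\epsilon_1|l}$. The remaining change of $\epsilon$ is $O(|\delta|^{2\gamma-1})=o(|\delta|)$. This gives the first part of (4.7).

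**The insulating side.** For $\delta>0$ one has $y\le2/l$. During an initial interval of length $O(1/\delta)$, $y$ stays positive and $w$ changes by a bounded factor. Afterwards $\gamma y\le\epsilon_1/4$, so that $\dot w\ge\epsilon w$.

Fix a small $\vartheta$ and follow the flow until $w=\vartheta\epsilon_1^2$. Up to this point $\int w\,dl\le2\vartheta\epsilon_1$, and hence $\epsilon=\epsilon_1[1+O(\vartheta)]$. Also $y\ge-3w/\epsilon_1$, because on this curve

$$
\dot y\ge-2(1+9\vartheta)w>-3\dot w/\epsilon_1 .
$$

Thus $\int|y|\,dl=O(\ln\epsilon_1l)$. Integrating the equation for $w$ gives

$$
2(\gamma-1)\ln(1/\delta)+O(1)=2\epsilon_1l\,[1+O(\vartheta)]+O(\ln\epsilon_1l). \tag{4.9}
$$

The rest of the flow is short. The bounds $\dot w\le Cw(\epsilon+|y|)$ and $\dot\epsilon-\dot y\ge w/2$ keep $w=O((\epsilon+|y|)^2)$, so the remainders stay negligible. The inequalities $\dot w\ge\epsilon w$ and $cw/2\le\dot\epsilon\le2cw$ then give $w\ge\mathrm{const}\cdot\epsilon^2$. Hence $\dot\epsilon\ge\mathrm{const}\cdot\epsilon^2$, and strong coupling is reached within a further interval $O(1/\delta)$.

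The umklapp term pins all $N$ fields. If $y$ reaches order one first, the umklapp term becomes strongly relevant, as in sec. 4.2, and follows within $O(\ln(1/\delta))$. Taking $\delta\to0$ and then $\vartheta\to0$ in (4.9) gives the second part of (4.7), since $\gamma-1=(N^2-2N-4)/N^2$.

The three classes are compared in table 1.

**Table 1.** Transitions at fixed density. $M$ is the number of particles transferred by the dominant harmonic. The class 0 column is the known KT result.

| | class 0 | class 1 ($u_\rho\ne u_\sigma$) | class 2 (weak umklapp) |
|---|---|---|---|
| $K_c$ | $2N/M^2$ | $(N+1)/M^2$ | $4/M^2$ |
| $K^*$ at the transition | $K_c$ | $>K_c$, non-universal | $K_c$ |
| variation of $K^*$ in the metal | $\propto\sqrt{-\delta}$ | $O(\delta)$ | $\propto-\delta$ |
| $-\ln\Delta_\rho$ | $\propto1/\sqrt\delta$ | $\propto1/\delta$ | $\propto\ln(1/\delta)/\delta$ |
| $\ln\Delta_\sigma/\ln\Delta_\rho$ | no spin gap if $N$ divides $m$ | $1+\epsilon^*/d$ | $1$ |

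## 5 Spin-1/2 fermions and lattice models

### 5.1 Physical properties at odd commensurability

For $N=2$ and odd $m$ one has $d=1/2$ and $\epsilon=(3-m^2K_\rho)/2$. The entry $K_\rho^*=3/m^2$ in table 1 of ref. [1] is replaced, for unequal velocities, by

$$
K_\rho^*>\frac3{m^2},\qquad \Delta_\sigma\sim e^{-1/(A\delta)},\qquad \Delta_\rho\sim\Delta_\sigma^{\,1/(4-m^2K_\rho^*)} , \tag{5.1}
$$

where $\sim$ denotes asymptotic equality of the logarithms.

The local argument of sec. 4.2 needs only $-d<\epsilon^*<0$. So (5.1) describes a direct transition throughout $3/m^2<K_\rho^*<4/m^2$. For larger $K_\rho^*$, the opening of the spin gap leads to a Luther–Emery metal instead.

By (4.6), the shift of $K_\rho^*$ is of order $w_0^2/y_0^3$ for weak umklapp scattering. It can be numerically small, but the nature of the transition changes at any nonzero $w_0$.

At the transition $\tilde y=0$, so the usual logarithmic factors in the $2k_F$ correlations disappear. In finite systems, the Mott transition should accordingly be located by the singlet–triplet level crossing that marks the zero of backscattering [14], rather than by the condition $K_\rho=3/m^2$.

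There is also a consequence for doping. Close to the transition $\Delta_\rho\ll\Delta_\sigma$, and the low-energy theory is a sine-Gordon model with potential $\cos(m\Theta_\rho/\sqrt2)$. The cheapest carriers are its spinless solitons, of charge $2/m$. The standard commensurate–incommensurate result [15] then gives $K_\rho\to2/m^2$ at small doping, with the spin gap intact. Neither of the values $1/(2m^2)$ and $1/m^2$ given in ref. [1] for odd $m$ applies in this regime.

### 5.2 Examples

The equal-velocity exception of sec. 4.1 does occur on a lattice. Consider the $t$–$J$–$V$ chain without double occupancy,

$$
H=-t\sum_{i,s}(c^\dagger_{i,s}c_{i+1,s}+\mathrm{h.c.})+J\sum_i\mathbf S_i\cdot\mathbf S_{i+1}+V\sum_in_in_{i+1}.
$$

At $J=2t$ and $V=3t/2$ it is equivalent, up to boundary conditions and a chemical potential, to the chain that permutes the three states $\uparrow,\downarrow,0$ on neighboring sites. At density $n=2/3$, i.e. $m=3$, this is Sutherland's SU(3) antiferromagnet [16].

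That model is gapless, has a single velocity, and has a marginally irrelevant SU(3) current interaction [9]. Its $2k_F$ operators have dimension $2/3=(1+K_\rho)/2$. Hence $K_\rho=1/3=3/m^2$, exactly as sec. 4.1 permits.

For larger $N$, the rule of sec. 2.2 gives for instance:

| $N$ | filling | class | $K_c$ |
|---|---|---|---|
| 3 | 1/3 | 0 | 2/3 |
| 3 | 1/4 | 1 | 1/4 |
| 4 | 1/3 | 1 | 5/9 |
| 5 | 1/3 | 2 | 4/9 |
| 6 | 1/4 | 2 | 1/4 |

The first line reproduces the known result [5]. Whether a particular Hamiltonian reaches these values of $K$ is a separate, model-dependent question.

## 6 Conclusion

When umklapp scattering carries spin, its scaling dimension alone does not determine the Mott transition. The deciding quantity is the exponent $\gamma$ with which backscattering suppresses it. For $\gamma<1$, which includes spin-1/2 fermions at every odd commensurability, a spin gap generically opens first and brings the charge gap with it. For $\gamma>1$ and weak umklapp scattering the universal value of $K$ survives, but the singularity (4.7) replaces the KT one.

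Three questions are not settled here. At the exceptional fillings $m\equiv\pm3$ with $N=6,7,8$, several harmonics become marginal together and additional couplings are needed. In class 2, I have not analyzed the multicritical region near the fixed ray (3.10). First-order transitions and phase separation lie outside the scaling analysis.
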